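# Local Erdős–Kac laws for $p$-adic solubility in families of varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the varieties in a family that lack a $p$-adic point for a prescribed number of primes $p$. For all families covered by the Erdős–Kac law of Loughran and Sofos we obtain sharp Poisson estimates, valid in short intervals and in the large deviation range. For a class of families that degenerate along hyperplanes we prove a local limit theorem, in which Hilbert reciprocity can create a bias between even and odd values.

## 1. Introduction

### 1.1. Poisson estimates for fibrations

Fix a dominant morphism $\pi:V\to\mathbb P^n$ over $\mathbb Q$, where $V$ is a smooth projective variety and the generic fibre is geometrically integral. Put $\theta_p(x)=1$ if $\pi^{-1}(x)(\mathbb Q_p)=\emptyset$ and $\theta_p(x)=0$ otherwise, and let
$$\omega_\pi(x)=\sum_p\theta_p(x).$$
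Write $\nu_B$ for the uniform probability measure on the points $x\in\mathbb P^n(\mathbb Q)$ of naive height $H(x)\le B$. Loughran and Sofos [LSo] asked how often $\omega_\pi$ takes a given value $j$. The answer involves an invariant of Loughran and Smeets [LSm].

**Definition 1.1.** Let $D$ be a codimension $1$ point of $\mathbb P^n$. The absolute Galois group of $\kappa(D)$ acts, through a finite quotient, on the geometric components of multiplicity $1$ of $\pi^{-1}(D)$. Let $\delta_D$ be the proportion of elements that fix such a component, and let $\Delta=\sum_D(1-\delta_D)$.

We assume throughout that $\Delta>0$, and we set
$$L=\Delta\log\log B,\qquad P_j=e^{-L}\frac{L^j}{j!},\qquad I(\alpha)=\alpha\log\alpha-\alpha+1.$$

Extending work of Serre on conics, Loughran and Smeets showed that the proportion of everywhere locally soluble fibres is $O(P_0)$. The main theorem of Loughran and Sofos [LSo, Thm. 1.2] says that
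$$Z(x)=\frac{\omega_\pi(x)-\Delta\log\log H(x)}{\sqrt{\Delta\log\log H(x)}}$$
converges in law to a standard Gaussian. Sofos [Sof] extended this to convergence to Brownian motion. Park and Sofos [PS] proved that $\nu_B(\omega_\pi\le\alpha L)=(\log B)^{-\Delta I(\alpha)+o(1)}$ for $0<\alpha<1$.

These results do not give the order of magnitude of a large deviation, nor an asymptotic in intervals of length $o(\sqrt L)$. Our first theorem gives both, with no further hypothesis on $\pi$.

**Theorem 1.2.** *There is an integer $h=h(\pi)$ with the following property. Let $A\ge2$ and let $B$ be sufficiently large. Then for all integers $0\le j\le AL$ we have*
$$\nu_B(\omega_\pi\le j)=\sum_{i\le j}P_i+O_A(P_j)\tag{1.1}$$
*and*
$$\nu_B(\omega_\pi=j)\ll_A P_j\ll_A\nu_B(j\le\omega_\pi\le j+h).\tag{1.2}$$

For $j=0$, the upper bound recovers that of Loughran and Smeets. The lower bound then says that a proportion $\gg(\log B)^{-\Delta}$ of the fibres are soluble at all but at most $h$ primes; in [PS] one allows $\varepsilon\log\log H(x)$ exceptions. Example 1.6 shows that in general one can neither replace $O(P_j)$ by $o(P_j)$ nor take $h=0$.

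**Corollary 1.3.** *Let $\Phi$ be the standard normal distribution function.*

1. *Uniformly for $0\le z\le AL^{1/6}$ we have*
$$\nu_B(\pm Z>z)=(1-\Phi(z))\exp\Big(\pm\frac{z^3}{6\sqrt L}\Big)\Big(1+O_A\Big(\frac{1+z}{\sqrt L}\Big)\Big).$$
*Thus the tails are asymptotically Gaussian for $z=o(L^{1/6})$, and not for $z\asymp L^{1/6}$.*
2. *For fixed $0<\alpha<1$ we have*
$$\nu_B(\omega_\pi\le\alpha L)\asymp_\alpha\frac1{(\log B)^{\Delta I(\alpha)}\sqrt{\log\log B}}.$$
*The same estimate holds for $\nu_B(\omega_\pi\ge\alpha L)$ when $\alpha>1$.*
3. *If $J$ is an interval with endpoints $(1+o(1))L$ whose length tends to infinity, however slowly, then $\nu_B(\omega_\pi\in J)\sim\sum_{j\in J}P_j$.*

### 1.2. A local limit theorem

One would most like to know that $\nu_B(\omega_\pi=j)\sim P_j$ for each $j$ near $L$. This is false in general. We find the correct statement for the following class.

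**Definition 1.4.** We call $\pi$ *linear* if:

- the points $D$ with $\delta_D<1$ are the generic points of hyperplanes $\ell_1=0,\dots,\ell_r=0$, where the $\ell_i$ are primitive integral linear forms;
- at these points the action in Definition 1.1 factors through $\operatorname{Gal}(\mathcal K/\mathbb Q)$ for some finite Galois extension $\mathcal K/\mathbb Q$.

Let $\mathcal C_i\subset\operatorname{Gal}(\mathcal K/\mathbb Q)$ be the set of elements that fix no component of multiplicity $1$ over $\ell_i=0$. We call $\mathcal C_i$ *quadratic* if its complement is a subgroup of index $2$. We then write $\mathbb Q(\sqrt{a_i})$, with $a_i\in\mathbb Z$, for the fixed field of that subgroup.

For $n=1$ the second condition is automatic. So every pencil whose non-split fibres lie over rational points is linear, however many such fibres it has. Loughran and Matthiesen [LM] counted everywhere locally soluble fibres in such pencils.

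**Theorem 1.5.** *Let $\pi$ be linear. There are constants $c_\pi\in[-1,1]$ and $C>0$ such that, uniformly for $j\ge0$,*
$$\nu_B(\omega_\pi=j)=\big(1+(-1)^jc_\pi\big)P_j+O\Big(\frac{(\log L)^C}{L}\Big).$$
*If some $\mathcal C_i$ is not quadratic then $c_\pi=0$. Otherwise $c_\pi=c_\infty\prod_pc_p$, where, in terms of Hilbert symbols,*

- *$c_\infty$ is the mean of $\prod_i(a_i,\ell_i(\mathbf x))_\infty$ over $[-1,1]^{n+1}$;*
- *$c_p$ is the mean of $(-1)^{\theta_p(\mathbf x)}\prod_i(a_i,\ell_i(\mathbf x))_p$ over primitive $\mathbf x\in\mathbb Z_p^{n+1}$.*

For $j=L+O(\sqrt L)$ we have $P_j\asymp L^{-1/2}$, so the error term is smaller than $P_j$ by a factor $L^{1/2-o(1)}$.

**Example 1.6.** Consider the conic bundle $X^2-aY^2=\ell_1\cdots\ell_r\,T^2$ over $\mathbb P^1$, where $a$ is not a square, $r$ is even and the $\ell_i$ are pairwise non-proportional. Here $a_i=a$ and $c_p=1$ for all $i$ and $p$.

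If $a=2$ then $c_\pi=1$. Indeed, Hilbert reciprocity makes $\omega_\pi$ even on every smooth fibre. If $a=-1$ and $\ell_1\ell_2=x_0(x_0-x_1)$ then $c_\pi=1/2$, so an even value near $L$ occurs three times as often as its odd neighbours.

**Example 1.7.** The pencil of genus $1$ curves in [LSo, Ex. 1.5] has double fibres over the roots of a square-free polynomial $f$ of even degree. If these roots are rational then $\pi$ is linear and $c_\pi=0$.

We do not prove a local limit theorem for arbitrary $\pi$. If $f$ in Example 1.7 is irreducible of large degree then, apart from small and repeated primes, $\omega_\pi$ counts the prime factors of a value of a binary form. Even the distribution of its parity is then a problem of the same type as Chowla's conjecture.

### 1.3. Layout of the paper and main ideas

In §2 we trap insolubility at $p$ between two conditions modulo $p^2$, each of which has positive level of distribution. This avoids the zero level of distribution met in [Sof] and [PS].

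In §3 we prove Theorem 1.2 by sorting the points according to their first $j+1$ obstructing primes. The independent model is that of Kubilius. The treatment of large moduli goes back to Erdős, Shiu and Nair–Tenenbaum [NT]. Upper bounds like the one in (1.2) were proved for polynomial values by Tenenbaum [Te1].

In §4 we bound Gowers norms of multiplicative functions. The qualitative bound is due to Frantzikinakis and Host [FH], but we need a saving of a power of $L$. We obtain it by running the type II argument of Green and Tao [GT2] with the theorems of Leng [Len] and Leng–Sah–Sawhney [LSS]. Related arguments for the primes appear in [TT], [Len] and [Ter]. In §5 we deduce Theorem 1.5 by Fourier inversion.

**Notation.** Implied constants may depend on $\pi$ and on the choices made in §2.1. Forms are evaluated at primitive representatives of projective points. We write $\omega(a)$ for the number of primes dividing $a$, and $\omega_S(a)$ for the number of these that lie in $S$. The largest prime factor of $a$ is $P^+(a)$. Finally, $[N]=\{1,\dots,N\}$, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$.

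## 2. Sieving on projective space

### 2.1. Set-up

Fix an integral projective model $\mathcal V\to\mathbb P^n_{\mathbb Z}$ of $\pi$. A fibre is *split* if it contains a geometrically integral open subscheme. Let $\sigma_p$ be the proportion of points of $\mathbb P^n(\mathbb F_p)$ with non-split fibre. By [LSo, Lem. 3.3, Prop. 3.6] we have $\sigma_p\ll1/p$ and $\sum_{p\le t}\sigma_p=\Delta\log\log t+O(1)$.

**Lemma 2.1.** *There are coprime integral forms $f,g$, with $f$ square-free, and a constant $p_0$ such that $\pi$ is smooth over $f\ne0$ and the following hold for $p>p_0$ and $x\in\mathbb P^n(\mathbb Q_p)$.*

1. *If $p\nmid f(x)$, then the fibre over $x\bmod p$ is split and $\theta_p(x)=0$.*
2. *Suppose that $p\mid f(x)$ and $p\nmid g(x)$. Then $x\bmod p$ is a smooth point of $f=0$. If the fibre over it is split, then $\theta_p(x)=0$. If the fibre is non-split and $p^2\nmid f(x)$, then $\theta_p(x)=1$.*

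*Proof.* Choose $f$ vanishing on the locus over which $\pi$ is not smooth. The smooth fibres are geometrically integral. The existence of $g$ for which the last assertion holds is [LSm, Thm. 2.8], in the form used in the proof of [LSo, Prop. 3.4].

The singular locus of $f=0$ and the locus over which $\pi$ is not flat have codimension at least $2$, so we may assume that $g$ vanishes on both. For large $p$, a split fibre has a smooth $\mathbb F_p$-point by the Lang–Weil estimates. Where the model is flat, this point lifts by Hensel's lemma. ∎

For $p>p_0$ we define two subsets of $\mathbb P^n(\mathbb Z/p^2\mathbb Z)$:

- $\mathcal E_p^-$ consists of the $x$ with $p\,\|\,f(x)$, $p\nmid g(x)$ and non-split fibre modulo $p$;
- $\mathcal E_p^+$ consists of the $x$ with $p\mid f(x)$ for which either $p\mid g(x)$ or the fibre modulo $p$ is non-split.

Both sets are taken to be empty for $p\le p_0$. For $p>p_0$, Lemma 2.1 gives
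$$x\in\mathcal E_p^-\ \Longrightarrow\ \theta_p(x)=1\ \Longrightarrow\ x\in\mathcal E_p^+\ \Longrightarrow\ p\mid f(x).\tag{2.1}$$

The locus $f=g=0$ has $O(p^{n-2})$ points over $\mathbb F_p$. A proportion $1/p$ of the lifts of a smooth point of $f=0$ satisfy $p^2\mid f$. Hence the densities $s_p^\pm$ of $\mathcal E_p^\pm$ are $\sigma_p+O(p^{-2})$. After enlarging $p_0$ we have
$$s_p^\pm\le\tfrac12,\qquad s_p^\pm\ll\frac1p,\qquad\sum_{p\le t}s_p^\pm=\Delta\log\log t+O(1)\quad(t\ge2).\tag{2.2}$$

Put $d_0=\deg f+1$. Outside a set of $\nu_B$-measure $O(1/B)$ we have
$$0<|f(x)|\le B^{d_0}.\tag{2.3}$$

### 2.2. A fundamental lemma

Let $\eta=1/(20(n+3))$, and write $u_z=\log B/\log z$.

**Lemma 2.2.** *Let $2\le z\le B^\eta$, and let $a\le B^{2\eta}$ be square-free with no prime factor above $z$. For each $p\le z$ let $\mathcal E_p$ be one of $\mathcal E_p^\pm$, with density $s_p$. Then the set of $x$ such that*
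$$x\in\mathcal E_p\iff p\mid a\qquad\text{for all }p\le z$$
*has $\nu_B$-measure*
$$\big(1+O(e^{-\eta u_z})\big)\prod_{p\mid a}s_p\prod_{p\le z,\ p\nmid a}(1-s_p)+O(B^{-1/2-2\eta}).$$

*Proof.* By [LSo, Prop. 2.1], the $\nu_B$-measure of a subset of $\mathbb P^n(\mathbb Z/Q\mathbb Z)$ differs from its density by $O(Q^{n+2}B^{-1}\log B)$. So for square-free $b$ coprime to $a$,
$$\nu_B(x\in\mathcal E_p\text{ for all }p\mid ab)=\prod_{p\mid ab}s_p+O\big((ab)^{2n+4}B^{-1}\log B\big).$$

By (2.2) the sieve has bounded dimension. The fundamental lemma [IK, Lem. 6.3] gives upper and lower bound sieve weights that are bounded by $1$, are supported on $b\le B^\eta$, and produce the expected main term with relative error $O(e^{-\eta u_z})$. The remainders add up to $O(B^{(6n+13)\eta-1}\log B)$, which is acceptable. ∎

## 3. Poisson estimates for fibrations

Fix $u\ge1/\eta$, depending only on $\pi$, so large that the factor $1+O(e^{-\eta u})$ in Lemma 2.2 is at least $1/2$. Put
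$$y=B^{1/u},\qquad h=\lceil p_0+d_0u\rceil,\qquad\omega^\pm(x)=\#\{p\le y:x\in\mathcal E_p^\pm\}.$$
If $x$ satisfies (2.3), then $f(x)$ has at most $d_0u$ prime factors above $y$. Hence
$$\omega^-(x)\le\omega_\pi(x)\le\omega^+(x)+h.\tag{3.1}$$

In this section implied constants may depend on $A$. For $0\le m\le j\le AL$ we have
$$P_{j-m}\le A^mP_j,\qquad P_j\ge(\log B)^{-O(1)}.\tag{3.2}$$
In particular, errors of size $O(B^{-1/2})$ are negligible.

### 3.1. Comparison with independent variables

Fix a sign and drop it from $\mathcal E_p^\pm$ and $s_p^\pm$. Let $W$ be a sum of independent Bernoulli variables with means $s_p$, for $p\le y$. For square-free $a>1$ put
$$M(a)=\prod_{q\mid a}s_q\prod_{q\le P^+(a),\ q\nmid a}(1-s_q),$$
where $q$ runs over primes.

**Lemma 3.1.** *For $\kappa\ge0$, $0\le k\le AL$ and $p\le y$ we have*
$$\sum_{P^+(a)=p,\ \omega(a)=k+1}M(a)\,a^{\kappa/\log p}\ll_\kappa\frac{u_p^\Delta}{p}P_k.$$

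*Proof.* The sum is at most
$$e^\kappa s_p\prod_{q<p}(1-s_q)\cdot\frac1{k!}\Big(\sum_{q<p}\frac{s_q\,q^{\kappa/\log p}}{1-s_q}\Big)^k.$$
By (2.2) the product is $\ll(\log p)^{-\Delta}=e^{-L}u_p^\Delta$. Since $q^{\kappa/\log p}\le1+e^\kappa\log q/\log p$, the inner sum is at most $L+O_\kappa(1)$. Its $k$-th power is $O_\kappa(L^k)$ because $k\le AL$. ∎

**Proposition 3.2.** *For $0\le j\le AL$ we have $\nu_B(\omega^\pm>j)=\operatorname{Prob}(W>j)+O(P_j)$.*

*Proof.* Let $\Omega(a)$ be the set in Lemma 2.2 with $z=P^+(a)$. Thus $x\in\Omega(a)$ means that the prime factors of $a$ are the first primes $p$ with $x\in\mathcal E_p$. Then
$$\nu_B(\omega^\pm>j)=\sum_a\nu_B(\Omega(a)),\qquad\operatorname{Prob}(W>j)=\sum_aM(a),$$
where $a$ runs over products of $j+1$ distinct primes up to $y$.

Splitting the values of $u_p$ into dyadic ranges gives
$$\sum_{p\le y}\frac{u_p^\Delta e^{-cu_p}}p\ll_c1\qquad(c>0).\tag{3.3}$$
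By Lemmas 2.2 and 3.1, the parts of the two sums with $a\le B^\eta$ differ by
$$\ll B^{-1/2}+P_j\sum_{p\le y}\frac{u_p^\Delta e^{-\eta u_p}}p\ll P_j.$$

If $a>B^\eta$ and $P^+(a)=p$, then
$$1\le a^{\kappa/\log p}e^{-\kappa\eta u_p}.\tag{3.4}$$
Taking $\kappa=1$, we deduce in the same way that $\sum_{a>B^\eta}M(a)\ll P_j$.

It remains to count the $x$ that satisfy (2.3) and lie in some $\Omega(a)$ with $a>B^\eta$. Multiply the prime factors of $a$ in increasing order, and stop when the product $b$ first exceeds $B^\eta$. Then $b\le B^{2\eta}$ and $x\in\Omega(b)$.

Write $p=P^+(b)$ and $\omega(b)=j+1-m$. The other $m$ prime factors of $a$ exceed $p$ and divide $f(x)$, so $m\le d_0u_p$. Apply Lemma 2.2 and (3.4) to $b$, and then Lemma 3.1 and (3.2). The measure of these $x$ is
$$\ll_\kappa B^{-1/2}+\sum_{p\le y}\frac{u_p^\Delta e^{-\kappa\eta u_p}}p\sum_{m\le\min(j,d_0u_p)}P_{j-m}\ll B^{-1/2}+P_j\sum_{p\le y}\frac{u_p^\Delta A^{d_0u_p}e^{-\kappa\eta u_p}}p.$$
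Choose $\kappa=(1+d_0\log A)/\eta$ and use (3.3). ∎

**Lemma 3.3.** *For $0\le j\le AL$ we have $\operatorname{Prob}(W\le j)=\sum_{i\le j}P_i+O(P_j)$.*

*Proof.* Write $\prod_{p\le y}(1+s_p(z-1))=e^{L(z-1)}R(z)$, so that $R$ is entire and $R(1)=1$. By (2.2) and the inequality $|(1+\zeta)e^{-\zeta}|\le e^{|\zeta|^2/2}$, we have $R(z)\ll1$ for $|z|\le A$. The maximum principle then gives $(R(z)-1)/(1-z)\ll1$ in this disc.

The difference to be estimated is the coefficient of $z^j$ in $e^{L(z-1)}(R(z)-1)/(1-z)$. For $j=0$ this is $O(e^{-L})$. For $j\ge1$, Cauchy's formula on $|z|=j/L$ and Stirling's formula bound it by
$$\ll e^{-L}\Big(\frac Lj\Big)^j\int_0^1|e^{j\,e(t)}|\,dt\ll e^{-L}\Big(\frac Lj\Big)^j\frac{e^j}{\sqrt j}\ll P_j.\qquad∎$$

### 3.2. Proof of Theorem 1.2

By (3.1), up to errors $O(1/B)$,
$$\nu_B(\omega^+\le j-h)\le\nu_B(\omega_\pi\le j)\le\nu_B(\omega^-\le j).$$
Proposition 3.2, Lemma 3.3 and (3.2) show that both outer terms equal $\sum_{i\le j}P_i+O(P_j)$. If $j<h$, this holds for the left-hand term because the whole sum is then $O(P_j)$. This proves (1.1). Subtracting (1.1) for $j-1$ gives the upper bound in (1.2).

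For the lower bound, let $a\le B^\eta$ be a product of $j$ distinct primes in $(p_0,y]$. Apply Lemma 2.2 with $z=y$, taking $\mathcal E_p=\mathcal E_p^-$ for $p\mid a$ and $\mathcal E_p=\mathcal E_p^+$ otherwise.

On the resulting set, the primes in $(p_0,y]$ with $\theta_p(x)=1$ are exactly those dividing $a$. So these sets are disjoint, and their points that satisfy (2.3) have $j\le\omega_\pi(x)\le j+h$. Since $\prod_{p\le y}(1-s_p^+)\gg e^{-L}$, it suffices to show that
$$\sum_a\prod_{p\mid a}s_p^-\gg\frac{L^j}{j!}.\tag{3.5}$$

Let $w>\max(p_0,u)$ be a constant, and put $\Sigma=\sum_{w<p\le B^{1/w}}s_p^-=L+O_w(1)$. Draw $j$ primes independently from $(w,B^{1/w}]$, choosing $p$ with probability $s_p^-/\Sigma$. By the union bound and Markov's inequality, the probability that two of them coincide or that their product exceeds $B^\eta$ is at most
$$\frac{j^2}{\Sigma^2}\sum_{p>w}(s_p^-)^2+\frac{j}{\Sigma\,\eta\log B}\sum_{p\le B^{1/w}}s_p^-\log p\ll\frac1w.$$
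Choose $w$ so that this is at most $1/2$. The sum in (3.5) is then at least $\Sigma^j/(2\,j!)\gg L^j/j!$. ∎

### 3.3. Proof of Corollary 1.3

For (1), we may discard the points with $H(x)<\sqrt B$. For the other points, the condition $\pm Z>z$ compares $\omega_\pi$ with a threshold $L\pm z\sqrt L+O(1)$.

Let $Y_m$ be a Poisson variable with integer mean $m$. Cramér's theorem [Pet, Ch. VIII] gives
$$\operatorname{Prob}\big(\pm(Y_m-m)>v\sqrt m\big)=(1-\Phi(v))\,e^{\pm v^3/(6\sqrt m)}\Big(1+O\Big(\frac{1+|v|}{\sqrt m}\Big)\Big)$$
for $-1\le v\ll m^{1/6}$. A Poisson variable of mean $L$ lies stochastically between $Y_{\lfloor L\rfloor}$ and $Y_{\lceil L\rceil}$. So its tail at any threshold as above satisfies the formula in (1). The error $O(P_j)$ in (1.1) is absorbed, because $P_j$ is the difference of two such tails.

For (2), let $j=\alpha L+O(1)$. The Poisson tail beyond $j$ has order $P_j\asymp e^{-LI(\alpha)}/\sqrt L$, so (1.1) gives the upper bound. The lower bound is (1.2) with $j=\lfloor\alpha L\rfloor-h$ or $j=\lceil\alpha L\rceil$.

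For (3), apply (1.1) at both ends of $J$. The two errors are $o(\sum_{j\in J}P_j)$, since $P_{j+1}/P_j\to1$ uniformly on $J$ and the length of $J$ tends to infinity. ∎

## 4. Gowers norms of multiplicative functions

In this section $f$ and $g$ do not denote the forms of §2. Fix $k\ge1$. In §§4.1–4.2 all constants depend only on $k$.

**Proposition 4.1.** *There is a constant $C$ with the following property. Let $\delta>0$ be small and suppose that $Q=\exp((\log1/\delta)^C)\le\log N$. If $f$ is multiplicative, $|f|\le1$ and $\|f\|_{U^{k+1}[N]}\ge\delta$, then $|\sum_{m\in I}f(m)|\ge N/Q$ for some arithmetic progression $I\subset[N]$.*

### 4.1. Results on nilsequences

We use the definitions of [Len, §2]. Let $d\ge2$ and let $K$ be large in terms of $k$. The symbols $K^*,K_1,K_2,\dots$ denote quantities of size at most $K^{d^{O(1)}}$. The value of $K^*$ may change between occurrences.

A nilsequence $\psi(m)=F(g(m)\Gamma)$ has *type* $(s,K)$ if $\|F\|_{\rm Lip}\le K$ and the filtered nilmanifold $G/\Gamma$ has degree at most $k$, step at most $s$, dimension at most $d$ and complexity at most $K$. A nilsequence of type $(0,K)$ is a constant of modulus at most $K$.

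We write $G_{(s)}$ for the $s$-th term of the lower central series. The function $F$ has *vertical frequency* $\xi$ if $F(vx)=e(\xi(v))F(x)$ for $v\in G_{(s)}$. A *horizontal character* is a continuous homomorphism $G\to\mathbb R$ that maps $\Gamma$ into $\mathbb Z$.

We need the following known results.

**(N1)** [LSS, Thm. 1.2]. If $|f|\le1$ and $\|f\|_{U^{k+1}[N]}\ge\delta$, then $|\sum_{m\le N}f(m)\psi(m)|\ge N/K$ for some $\psi$ of type $(k,K)$, where $d$ and $\log K$ are at most $(\log1/\delta)^{O(1)}$.

**(N2)** [Len, main theorem]. Let $\psi$ have type $(s,K)$ and a non-zero vertical frequency $\xi$ of size at most $K$. Suppose that $|\sum_{m\le N}\psi(m)|\ge N/K$. Then either $N\le K^*$, or there are at most $d$ horizontal characters $\eta_i$ of size at most $K^*$ such that $\|\eta_i\circ g\|_{C^\infty[N]}\le K^*$ and
$$\xi([\dots[w_1,w_2],\dots,w_s])=0\qquad\text{for all }w_1,\dots,w_s\in\bigcap_i\ker\eta_i.$$

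**(N3)** [Len, Appendices A and B]. Let $\psi$ have type $(s,K)$.

- (a) The function $F$ is uniformly within $1/(2K)$ of a sum of at most $K^*$ functions. Each has Lipschitz norm at most $K^*$ and a vertical frequency of size at most $K^*$.
- (b) Let $\alpha_i$ be horizontal characters of size at most $K$ with $\|\alpha_i\circ g\|_{C^\infty[N]}\le K$. Then $g=\varepsilon g'\gamma$, where $\varepsilon$ is $(K^*,N)$-smooth, $g'$ is a polynomial sequence in $\bigcap_i\ker\alpha_i$, and $\gamma(m)\Gamma$ has period at most $K^*$.
- (c) Complexities and Lipschitz norms remain at most $K^*$ on passing to a product of two such nilmanifolds, to a $K$-rational subgroup, or to a quotient by a term of the lower central series. The same holds on translating $F$ by an element within distance $K$ of the identity.

**(N4)** [GT1, Lem. 4.5]. There is a constant $C$ with the following property. Let $\Pi(m)=cm^j+\cdots$ be a real polynomial with $1\le j\le k$. Suppose that $\|\Pi(m)\|\le\epsilon$ for at least $X/K$ integers $m\in[X]$, where $X\ge K^C$ and $\epsilon\le K^{-C}$. Then $\|qc\|\le K^C\epsilon X^{-j}$ for some integer $1\le q\le K^C$.

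### 4.2. Proof of Proposition 4.1

The proposition follows from (N1) and $k$ applications of the next lemma.

**Lemma 4.2.** *Let $f$ be multiplicative with $|f|\le1$, let $1\le s\le k$, and let $\log N\ge K^{d^C}$ for a large constant $C$. Suppose that*
$$\Big|\sum_{m\in I}f(m)\psi(m)\Big|\ge\frac NK$$
*for a progression $I\subset[N]$ and a nilsequence $\psi$ of type $(s,K)$. Then the same holds, for another $I$ and $\psi$, with $(s-1,K^*)$ in place of $(s,K)$.*

*Proof.* By (N3a) we may assume that $\|F\|_{\rm Lip}\le1$, that $F$ has a vertical frequency $\xi$ of size at most $K_1$, and that the sum has modulus at least $N/K_1$. We may also take $K_1\ge K^d$. Then $e^{K_1}$ exceeds every quantity $K^*$ that occurs below.

We claim that there are horizontal characters $\alpha_i$ of size at most $K^*$ such that
$$\|\alpha_i\circ g\|_{C^\infty[N]}\le K^*,\qquad\xi(G'_{(s)})=0,\qquad\text{where }G'=\bigcap_i\ker\alpha_i.\tag{4.1}$$
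If $\xi=0$ we can take $G'=G$. In Steps 1–3 we therefore assume that $\xi\ne0$.

*Step 1: a bilinear sum.* Let $\mathcal P$ be the set of primes in $(e^{K_1},e^{K_1^3}]$. By the upper bound sieve, all but $O(N/K_1^2)$ integers up to $N$ have a prime factor in $\mathcal P$ and no repeated one. For such an integer $b$ we have Ramaré's identity
$$f(b)=\sum_{pm=b,\ p\in\mathcal P}\frac{f(p)f(m)}{1+\omega_{\mathcal P}(m)}.$$
The right side has modulus at most $1$ for every $b$. Splitting $\mathcal P$ into $O(K_1^3)$ dyadic ranges, we find an integer $X$ with $e^{K_1}/2\le X\le e^{K_1^3}\le\sqrt N$ and
$$\sum_{m\le N/X}\Big|\sum_{p\in\mathcal P\cap(X,2X]}f(p)1_I(pm)\psi(pm)\Big|\ge\frac N{K_2}.$$

By Cauchy's inequality, at least $X^2/K_3$ pairs of primes $p,p'\in(X,2X]$ satisfy
$$\Big|\sum_{m\in J}\psi(pm)\overline{\psi(p'm)}\Big|\ge\frac N{XK_3},\qquad J=\{m:pm\in I,\ p'm\in I\}.$$
Here $J=\{m_0+ql:1\le l\le|J|\}$ is a progression in $[1,N/X]$ of length at least $N/(XK_3)$. In particular $q\le2K_3$.

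*Step 2: equidistribution on $G\times G$.* For each such pair apply (N2) to $F\otimes\overline F$, which has vertical frequency $(\xi,-\xi)$, and to the sequence $(g(pm),g(p'm))$ with $m=m_0+ql$. We obtain at most $2d$ horizontal characters $(\alpha_i,\beta_i)$ of size at most $K^*$.

If $w\in\bigcap_i\ker\alpha_i$, then $(w,1)$ lies in their joint kernel. Hence the second condition in (4.1) holds.

Write $\alpha_i(g(m))=\sum_ja_{ij}m^j$ and $\beta_i(g(m))=\sum_jb_{ij}m^j$. Consider $\alpha_i(g(pm))+\beta_i(g(p'm))$ as a polynomial in $l$. By the smoothness bound in (N2), it is the sum of a constant, an integer-valued polynomial, and a polynomial whose coefficient of $l^j$ is at most $K^*|J|^{-j}$ in modulus. Substitute $l=(m-m_0)/q$ and multiply by $q_1=k!\,q^k$. Since $|m_0|\le N/X$, this gives
$$\|q_1(a_{ij}p^j+b_{ij}p'^j)\|\le K^*(X/N)^j\qquad(1\le j\le k).\tag{4.2}$$

*Step 3: varying $p$.* There are at most $K^*$ choices for $q_1$ and the characters $(\alpha_i,\beta_i)$. So we may fix these data and $p'$ in such a way that (4.2) holds for at least $X/K^*$ values $p\le2X$.

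Apply (N4) to the polynomials in $p$ that appear in (4.2). We get positive integers $q_{ij}\le K^*$ with $\|q_{ij}q_1a_{ij}\|\le K^*N^{-j}$. Multiply every $\alpha_i$ by $q_1\prod_{i,j}q_{ij}$, which is at most $K^*$. This does not change the kernels, and it proves (4.1).

*Step 4: lowering the step.* Factor $g=\varepsilon g'\gamma$ by (N3b). Partition $[N]$ into at most $K^*$ progressions on each of which:

- $\gamma(m)\Gamma=\gamma_0\Gamma$ for a fixed $\gamma_0$ with Mal'cev coordinates in $[0,1)$;
- $\varepsilon(m)$ is within $1/(2K_1)$ of a fixed value $\varepsilon_0$ of $\varepsilon$.

The metric on $G$ is right-invariant. So on such a progression $\psi(m)$ is within $1/(2K_1)$ of
$$\psi'(m)=F'\big(\gamma_0^{-1}g'(m)\gamma_0\Gamma\big),\qquad F'(x)=F(\varepsilon_0\gamma_0x).$$

The group $G'$ is normal and $K^*$-rational, so $\gamma_0^{-1}g'\gamma_0$ takes values in $G'$. The function $F'$ still has vertical frequency $\xi$, and by (4.1) it is invariant under $G'_{(s)}$. Thus $\psi'$ descends to $G'/G'_{(s)}$, and it has type $(s-1,K^*)$ by (N3c). Intersect the progressions with $I$ and apply the pigeonhole principle. ∎

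### 4.3. Prime factors in a Chebotarev set

Let $\mathcal C$ be a non-empty union of conjugacy classes in $\operatorname{Gal}(\mathcal K/\mathbb Q)$. Let $S$ be the set of unramified primes with Frobenius in $\mathcal C$. Put $\mathcal Z(\mathcal C)=\{1,-1\}$ if $\mathcal C$ is quadratic, and $\mathcal Z(\mathcal C)=\{1\}$ otherwise.

**Proposition 4.3.** *There is a constant $C_1=C_1(k)\ge1$ with the following property. Let $B$ be large and $N\asymp B$. If $|z|=1$ and $\operatorname{dist}(z,\mathcal Z(\mathcal C))\ge(\log L)^{C_1}/\sqrt L$, then*
$$\|z^{\omega_S}\|_{U^{k+1}[N]}\le\exp(-(\log L)^4).$$

*Proof.* Suppose that the bound fails. Proposition 4.1 gives a progression on which the sum of $z^{\omega_S}$ has modulus at least $N/Q$, where $Q=\exp((\log L)^{4C})$. This progression is the intersection of an interval with a class $b\bmod q$, where $q\le2Q$.

Let $c=\gcd(b,q)$ and $S'=\{p\in S:p\nmid c\}$, so that $\omega_S(cm)=\omega_S(c)+\omega_{S'}(m)$. Expanding in characters modulo $q/c$, we find $\chi$ and $X\in[N/(2Q),N]$ with
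$$\Big|\sum_{m\le X}z^{\omega_{S'}(m)}\overline\chi(m)\Big|\ge\frac N{2Q}.$$

Halász's theorem [Te2, Ch. III.4] bounds this sum by $O(X((1+M)e^{-M}+T^{-1/2}))$, where
$$M=\min_{|\tau|\le T}\sum_{p\le X}\frac{1-\operatorname{Re}\big(z^{1_{S'}(p)}\overline\chi(p)p^{-i\tau}\big)}p.$$
Taking $T=Q^4$, we conclude that $M\ll\log Q$.

We now bound $M$ from below. Let $\mu$ be the mean of $z^{1_{\mathcal C}}\overline\chi$ over $\operatorname{Gal}(\mathcal K(\zeta_q)/\mathbb Q)$. This field has degree and root discriminant $O(Q)$. The effective Chebotarev theorem, together with Stark's bound for an exceptional zero [LO, Thms. 1.3, 1.4], gives
$$\sum_{p\le t}z^{1_S(p)}\overline\chi(p)=\mu\operatorname{li}(t)+O\big(t\exp(-(\log t)^{1/3})\big)\qquad(\log t\ge Q^{10}).$$

Moreover, $\int_{Q^{10}}^{\log X}e^{-i\tau v}\,dv/v$ is within $O(1)$ of a real number in $[0,\log\log X]$, as one sees by splitting the integral at $v=1/|\tau|$. Partial summation over the primes above $\exp(Q^{10})$ therefore gives
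$$M\ge\min(1,1-\operatorname{Re}\mu)\log\log X-O(\log Q).$$

If $\chi$ does not factor through $\operatorname{Gal}(\mathcal K/\mathbb Q)$, then $\mu=0$. Otherwise $2(1-\operatorname{Re}\mu)$ is the mean of $|z^{1_{\mathcal C}}-\chi|^2$ over this fixed group. That mean is $\gg1$ unless $\chi$ equals $1$ outside $\mathcal C$ and a constant $\zeta$ on $\mathcal C$. In the latter case $\chi$ takes at most two values, so $\zeta\in\mathcal Z(\mathcal C)$, and the mean is $\gg|z-\zeta|^2$.

In all cases we obtain $\operatorname{dist}(z,\mathcal Z(\mathcal C))^2L\ll(\log L)^{4C}$. This is a contradiction if $C_1>2C$. ∎

## 5. The local limit theorem

### 5.1. Set-up

Let $\pi$ be linear, and let $S_i$ be the set of primes attached to $\mathcal C_i$ as in §4.3. We return to the forms $f,g$ of Lemma 2.1. Each $\ell_i$ divides $f$.

Let $D$ be a component of $f=0$. Over a dense open subscheme of its closure in $\mathbb P^n_{\mathbb Z}$, the geometric components of multiplicity $1$ of the fibres are parametrised by a finite étale scheme. The fibre over an $\mathbb F_p$-point of this open subscheme is split exactly when Frobenius fixes one of these components. This always happens if $\delta_D=1$. For $D=\{\ell_i=0\}$ and large $p$, it happens exactly when $p\notin S_i$.

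Hence, after replacing $g$ by a multiple coprime to $f$ and enlarging $p_0$, we may assume the following. If $p>p_0$ and $x\in\mathbb P^n(\mathbb F_p)$ satisfies $f(x)=0\ne g(x)$, then the fibre over $x$ is non-split if and only if $\ell_i(x)=0$ and $p\in S_i$ for some $i$.

For $p>p_0$, let $\mathcal B_p$ be the set of $\mathbf x\in\mathbb Z_p^{n+1}$ such that $p\mid\mathbf x$, or $p$ divides both $f(\mathbf x)$ and $g(\mathbf x)$, or $p^2\mid\ell_i(\mathbf x)$ for some $i$. For $p\le p_0$ put $\mathcal B_p=\mathbb Z_p^{n+1}$. Then $\mathcal B_p$ is defined modulo $p^2$ and has measure $O(p^{-2})$. Lemma 2.1 gives
$$\theta_p(\mathbf x)=\rho_p(\mathbf x):=\#\{i:p\in S_i,\ p\mid\ell_i(\mathbf x)\}\qquad(\mathbf x\notin\mathcal B_p).\tag{5.1}$$

Let $\mathbb E$ denote the average over $\mathbb Z^{n+1}\cap[-B,B]^{n+1}$. The vectors with $f(\mathbf x)=0$ have proportion $O(1/B)$, and we omit them where necessary. Put
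$$\phi(t)=\zeta(n+1)\,\mathbb E\big[1_{\mathbf x\text{ primitive}}\ e(t\,\omega_\pi(\mathbf x))\big].$$
Then
$$\nu_B(\omega_\pi=j)=\int_0^1\phi(t)e(-jt)\,dt+O(B^{-1/2}).\tag{5.2}$$

### 5.2. Approximation by periodic functions

**Lemma 5.1.** *There is an integer $N_0\ge3$ with the following property. Let $p$ be any prime, and let $\mathbf x\in\mathbb Z_p^{n+1}$ be primitive with $f(\mathbf x)\ne0$. Then $\theta_p(\mathbf x')=\theta_p(\mathbf x)$ whenever*
$$\mathbf x'\equiv\mathbf x\bmod p^{N_0(1+v_p(f(\mathbf x)))}.\tag{5.3}$$

*Proof.* We use the standard argument of Tougeron and Elkik. Cover $\mathcal V$ by finitely many affine schemes $\operatorname{Spec}\mathbb Z[\mathbf t,\mathbf Y]/\mathfrak a$, each lying over a standard chart $\operatorname{Spec}\mathbb Z[\mathbf t]$.

For any $F_1,\dots,F_s\in\mathfrak a$, consider the products $\lambda\mu$ in which $\lambda\mathfrak a\subset(F_1,\dots,F_s)$ and $\mu$ is an $s\times s$ minor of $(\partial F_i/\partial Y_l)$. By the Jacobian criterion, at each $\overline{\mathbb Q}$-point where $\pi$ is smooth some such product is non-zero. By the Nullstellensatz, these products and $\mathfrak a$ generate an ideal containing $cf^e$, for some positive integers $c,e$.

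Suppose that $\theta_p(\mathbf x)=0$. By properness, some chart has a $\mathbb Z_p$-point $(\mathbf t,\mathbf y)$ above $\mathbf x$. At this point some $\lambda\mu$ has valuation at most $b=v_p(cf(\mathbf x)^e)$.

If $\mathbf t'\equiv\mathbf t\bmod p^{2b+1}$, then Hensel's lemma gives $\mathbf y'\equiv\mathbf y\bmod p^{b+1}$ such that all the $F_i$ vanish at $(\mathbf t',\mathbf y')$. Since $\lambda(\mathbf t',\mathbf y')\ne0$, the whole of $\mathfrak a$ vanishes there. So $\theta_p(\mathbf x')=0$ if $N_0$ is large enough. The converse follows by symmetry, as $v_p(f(\mathbf x'))=v_p(f(\mathbf x))$. ∎

Call a family of functions $\xi_p:\mathbb Z_p^{n+1}\to\mathbb C$ *admissible* if $|\xi_p|\le1$, if $\xi_p=1$ outside $\mathcal B_p$, and if (5.3) implies $\xi_p(\mathbf x')=\xi_p(\mathbf x)$. Put
$$w=L^2,\qquad m=\lceil(\log L)^2\rceil.$$
Let $\widetilde\xi_p(\mathbf x)$ be the value of $\xi_p$ at the least non-negative residue of $\mathbf x$ modulo $p^m$. It also equals $1$ outside $\mathcal B_p$. Note that $\prod_{p\le w}p^m=B^{o(1)}$.

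**Lemma 5.2.** *For an admissible family we have*
$$\mathbb E\Big|\prod_p\xi_p-\prod_{p\le w}\widetilde\xi_p\Big|\ll L^{-2},\qquad\prod_p\int\xi_p=\prod_{p\le w}\int\widetilde\xi_p+O(L^{-2}).$$

*Proof.* The proportion of $\mathbf x$ that lie in $\mathcal B_p$ for some $p>w$ is $O(1/w+B^{-1/2})$. For the two conditions of codimension at least $2$, this is the effective Ekedahl sieve [Bha, Thm. 3.3]. If instead $p^2\mid\ell_i(\mathbf x)\ne0$, then $p\ll\sqrt B$, and each such $p$ contributes $O(p^{-2}+B^{-1})$.

For $p\le w$ we have $\widetilde\xi_p(\mathbf x)=\xi_p(\mathbf x)$ unless $v_p(f(\mathbf x))>m/N_0-1$. This is a condition modulo $p^m$.

After a unimodular change of variables, the coefficient of $x_0^{\deg f}$ in $f$ is non-zero. Factoring $f$ as a polynomial in $x_0$ over $\overline{\mathbb Q}_p$ then shows that $\{v_p(f)\ge b\}$ has measure $O(p^{-b/\deg f})$, uniformly in $p$. So the primes $p\le w$ contribute $O(w2^{-cm})=O(L^{-2})$ to both estimates, for some $c>0$. Finally, $\int\xi_p=1+O(p^{-2})$, which deals with the primes $p>w$ in the second estimate. ∎

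### 5.3. The minor arcs

Let $k=n+r$ and $t_0=(\log L)^{C_1}/\sqrt L$, with $C_1$ as in Proposition 4.3.

**Lemma 5.3.** *If $\operatorname{dist}(e(t),\mathcal Z(\mathcal C_i))\ge t_0$ for some $i$, then $\phi(t)\ll1/L$.*

*Proof.* Put $z=e(t)$ and $\xi_p=1_{p\nmid\mathbf x}\,z^{\theta_p-\rho_p}$. This family is admissible by (5.1) and Lemma 5.1, and
$$1_{\mathbf x\text{ primitive}}\,z^{\omega_\pi(\mathbf x)}=\prod_p\xi_p(\mathbf x)\prod_{l=1}^rz^{\omega_{S_l}(\ell_l(\mathbf x))}.$$

By Lemma 5.2 we may replace $\prod_p\xi_p$ by
$$\prod_{p\le w}\widetilde\xi_p=\sum_b\epsilon_b,\qquad\epsilon_b=\prod_{p\mid b}(\widetilde\xi_p-1),$$
where $b$ runs over the divisors of $\prod_{p\le w}p$. The function $\epsilon_b$ has period $b^m\le B$, so $\mathbb E|\epsilon_b|\ll O(1)^{\omega(b)}b^{-2}$. The terms with $b>w$ therefore contribute $O(w^{-1/2})=O(1/L)$.

Expanding the other terms in additive characters, we obtain
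$$\phi(t)\ll\frac1L+\exp\big(O((\log L)^3)\big)\sup_{\boldsymbol\beta\in\mathbb R^{n+1}}\Big|\mathbb E\Big[e(\boldsymbol\beta\cdot\mathbf x)\prod_{l=1}^rz^{\omega_{S_l}(\ell_l(\mathbf x))}\Big]\Big|.\tag{5.4}$$

Choose an integer $N\asymp B$ that bounds all the $|x_l|$ and $|\ell_l(\mathbf x)|$, and a prime $N'\in(4N,8N)$. Up to a bounded factor, the last average is an average over $(\mathbb Z/N'\mathbb Z)^{n+1}$ of a product of the functions
$$v\mapsto e(\beta_lv)1_{|v|\le B},\qquad v\mapsto z^{\omega_{S_l}(v)}1_{0<|v|\le N},$$
evaluated at $x_l$ and $\ell_l(\mathbf x)$ respectively. Merge two factors whenever their forms agree up to sign. This leaves at most $k+1$ pairwise non-proportional forms.

The generalised von Neumann inequality [GW, Thm. 2.3] bounds such an average by the $U^{k+1}(\mathbb Z/N'\mathbb Z)$ norm of any one factor. Take the factor belonging to $\ell_i$, and separate $v>0$ from $v<0$. Reflection and multiplication by a linear phase do not change the norm of either half. So the average is $\ll\|z^{\omega_{S_i}}\|_{U^{k+1}[N'']}$ for some $N''\in\{N,\lfloor B\rfloor\}$. Now insert Proposition 4.3 into (5.4). ∎

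### 5.4. The major arcs

**Lemma 5.4.** *For $|t|\le t_0$ we have*
$$\phi(t)=e^{L(e(t)-1)}+O(|t|\log L+1/L).$$
*If every $\mathcal C_i$ is quadratic, then also*
$$\phi(\tfrac12+t)=c_\pi\,e^{L(e(t)-1)}+O(|t|\log L+1/L).$$

*Proof.* Put $z=e(t)$. For the first formula take $\xi_\infty=1$ and $\xi_p=1_{p\nmid\mathbf x}$. For the second take
$$\xi_\infty=\prod_i(a_i,\ell_i(\mathbf x))_\infty,\qquad\xi_p=1_{p\nmid\mathbf x}\,(-1)^{\theta_p(\mathbf x)}\prod_i(a_i,\ell_i(\mathbf x))_p,$$
with the convention $(a_i,0)_v=1$.

We may assume that $p_0\ge2|a_i|$ for all $i$. For $p>p_0$, the symbol $(a_i,\ell_i(\mathbf x))_p$ equals $-1$ exactly when $p\in S_i$ and $v_p(\ell_i(\mathbf x))$ is odd. The symbols are unchanged under (5.3), because $N_0\ge3$. So both families are admissible, by (5.1) and Lemma 5.1.

Using Hilbert reciprocity in the second case, the quantity to be estimated is
$$\zeta(n+1)\,\mathbb E\Big[z^{\omega_\pi}\xi_\infty\prod_p\xi_p\Big].$$

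Put $y_1=B^{1/L^2}$ and $\omega'(\mathbf x)=\#\{w<p\le y_1:\rho_p(\mathbf x)>0\}$. For primitive $\mathbf x$, (5.1) shows that
$$|\omega_\pi-\omega'|\le O(1)+\#\{p\mid f(\mathbf x):p\le w\text{ or }y_1<p\le B\}+\#\{w<p\le y_1:\mathbf x\in\mathcal B_p\}.$$
The right side has mean $O(\log L)$. So we may replace $\omega_\pi$ by $\omega'$ at a cost of $O(|t|\log L)$. By Lemma 5.2 we may then replace $\xi_\infty\prod_p\xi_p$ by $\Psi=\xi_\infty\prod_{p\le w}\widetilde\xi_p$.

Let $s_p'$ be the density of the condition $\rho_p>0$, so that $s_p'=\sigma_p+O(p^{-2})$. Let $W'$ be a sum of independent Bernoulli variables with means $s_p'$, for $w<p\le y_1$. We write $\mathbf E$ for expectation in this model. Then $\Sigma=\mathbf EW'=L+O(\log L)$.

With $R=\lceil L\rceil$, Taylor's theorem gives
$$z^{\omega'}=\sum_{l<R}(z-1)^l\binom{\omega'}l+O\Big(|z-1|^R\binom{\omega'}R\Big),$$
and likewise for $W'$. For $l\le R$, the function $\binom{\omega'}l$ is a sum of $B^{o(1)}$ periodic indicator functions. Their periods are $B^{o(1)}$ and have no prime factor up to $w$. The function $\xi_\infty$ is constant on each polytope cut out of the cube by the hyperplanes $\ell_i=0$. Lattice point counting and the Chinese remainder theorem therefore give
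$$\mathbb E\Big[\Psi\binom{\omega'}l\Big]=\Psi_0\,\mathbf E\binom{W'}l+O(B^{-1+o(1)}),$$
where $\Psi_0$ is the mean of $\xi_\infty$ on the cube multiplied by $\prod_{p\le w}\int\widetilde\xi_p$. The same holds with $\Psi$ and $\Psi_0$ replaced by $1$.

Since $\mathbf E\binom{W'}R\le\Sigma^R/R!\le(2e)^R$ and $z-1=o(1)$, the Taylor remainders contribute $O(e^{-L})$. Hence
$$\mathbb E[\Psi z^{\omega'}]=\Psi_0\prod_{w<p\le y_1}\big(1+s_p'(z-1)\big)+O(e^{-L}).$$

Each factor differs from $e^{s_p'(z-1)}$ by $O(t^2/p^2)$, and both have modulus at most $1$. So the product is $e^{\Sigma(z-1)}+O(t^2)=e^{L(z-1)}+O(|t|\log L)$. Finally, Lemma 5.2 shows that $\zeta(n+1)\Psi_0$ is $1+O(L^{-2})$ in the first case and $c_\pi+O(L^{-2})$ in the second. ∎

### 5.5. Proof of Theorem 1.5

For $|t|\le1/2$ we have $|e^{L(e(t)-1)}|\le e^{-8Lt^2}$. Hence
$$\int_{-t_0}^{t_0}e^{L(e(t)-1)}e(-jt)\,dt=P_j+O(1/L).$$
By Lemma 5.4, the arc $\|t\|\le t_0$ contributes $P_j+O(t_0^2\log L)$ to (5.2).

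If some $\mathcal C_i$ is not quadratic, then Lemma 5.3 covers the rest of the circle. If all are quadratic, then the arc $\|t-\frac12\|\le t_0$ contributes $(-1)^jc_\pi P_j+O(t_0^2\log L)$, and Lemma 5.3 covers what remains. Since $t_0^2\log L=(\log L)^{2C_1+1}/L$, the theorem follows. ∎
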